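# Classification of Integrable Hierarchies of Higher Nonlinear Schrödinger Type Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Eckhaus–Kundu hierarchy adds higher nonlinear terms to the nonlinear Schrödinger equation and its derivative version, keeping both the linear dispersion (LD) and the integrability. We find all integrable equations with this LD whose nonlinearity is a phase-invariant formal series of differential polynomials. Up to local changes of variable, such an equation is determined by one polynomial $k(\xi,\eta)$ read off from its cubic term. Every real polynomial occurs, as does one explicit non-real family containing the Eckhaus equation, and nothing else occurs. Each equation has a commuting hierarchy and a Lax pair. Those with real $k$ are exactly the equations with infinitely many conservation laws. The classification extends to every LD of even order.

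## 1 Introduction

The nonlinear Schrödinger equation (NLSE)
$$iq_t+q_{xx}-2\sigma|q|^2q=0\tag{1}$$
and the derivative NLSE (DNLSE)
$$iq_t+q_{xx}-i\alpha(|q|^2q)_x=0\tag{2}$$
are the standard integrable envelope equations. Finer models, such as Johnson's equation for water waves [1], keep the LD term $q_{xx}$ but contain further nonlinear terms, which generally destroy integrability.

Kundu [3] asked whether such terms can be added systematically without losing either the LD or the integrability. Extending his gauge construction [2], he obtained one equation for each conserved density of (1) or (2). These form the Eckhaus–Kundu (EK) hierarchy. He treated the higher flows of (1) and (2) in the same way.

Here we determine all solutions of this problem of the form
$$iQ_t+Q_{xx}=N_1+N_2+N_3+\cdots .\tag{3}$$
Each $N_m$ is a differential polynomial with constant complex coefficients. Its monomials have $m+1$ factors from $Q,Q_x,\dots$ and $m$ factors from $\bar Q,\bar Q_x,\dots$, with no bound on the number of derivatives. The sum may be finite or a formal series in the amplitude. Section 2 shows that such series are already needed for the EK hierarchy.

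We call (3) *integrable* if it has a symmetry $Q_\tau=Y$ that is not a real combination of $iQ$, $Q_x$ and $Q_t$. Here $Y$ is a series of the same kind, with a linear term allowed. Two equations are *equivalent* if they are related by a substitution $\tilde Q=Q+\Psi_1+\Psi_2+\cdots$, with $\Psi_m$ of the same form as $N_m$.

Insert $Q=u_1e^{i\xi x}+u_2e^{i\eta x}$ in $N_1$, and let $k(\xi,\eta)$ be the coefficient of $u_1|u_2|^2e^{i\xi x}$. This polynomial is the cross-phase modulation coefficient.

**Theorem 1.**

(a) *If (3) is integrable, then either $k$ has real coefficients (type I), or*
$$k(\xi,\eta)=(\xi-\eta)\,\big(a(\xi)+i\big)\,b(\eta)\tag{4}$$
*with real polynomials $a$ and $b\neq0$ (type II).*

(b) *Every polynomial of type I or II comes from some cubic term. Every such cubic term can be completed by $N_2,N_3,\dots$ to an integrable equation.*

(c) *Two integrable equations are equivalent if and only if they have the same $k$.*

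(d) *Every integrable equation belongs to a hierarchy of commuting flows with LD of every order.*

The gauge construction reaches only real polynomials of degree at most one in $\xi$. Theorem 2 treats LD of higher order, and Theorems 3 and 4 give Lax pairs and conservation laws.

Earlier classifications restrict the nonlinearity. They cover the cubic–quintic family with first derivatives [4, 5], quasilinear second order systems [6], and weighted homogeneous polynomial systems [7]; see [8] for recent results on two-component systems. We use the symbolic method, and our Lemma 2 adapts the extension argument of Sanders and Wang [9, 10]. Resonance obstructions go back to Zakharov and Schulman [11] and to normal form theory [12]. Reality of $k$ is the conservativity condition of Ifrim and Tataru [13].

The idea that two-body data should parametrize integrable models comes from boost, bilocal and $T\bar T$ deformations [14, 15, 16]. Doyon, Durnin and Yoshimura [17] produce arbitrary scattering phases from quasi-local charges, and argue that such deformations span all integrable directions. To our knowledge, neither existence for arbitrary real $k$ nor completeness has been proved for local field equations of the form (3). Our main step is to show that there is no obstruction beyond quintic order. It uses a Koszul complex, a tool applied to the KdV flows in [18].

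## 2 Higher nonlinear equations from gauge transformations

Let $\mathcal A_{r,s}$ be the space of differential polynomials of degree $r$ in $Q$ and degree $s$ in $\bar Q$. For $F\in\mathcal A_{r,s}$, substitute
$$Q=\sum_{j=1}^r u_je^{i\xi_jx},\qquad \bar Q=\sum_{j=1}^s u'_je^{-i\eta_jx}.$$
The coefficient of $u_1\cdots u_ru'_1\cdots u'_s$ at $x=0$ is the *symbol* $\hat F(\xi;\eta)$. This identifies $\mathcal A_{r,s}$ with the polynomials that are symmetric in the $\xi_j$ and in the $\eta_j$.

The symbol of a product is the sum over all ways of distributing the variables between the factors. The symbol of $\bar F$ is $\hat F^*(\eta;\xi)$, where $*$ conjugates the coefficients. In this notation $k(\xi,\eta)=\hat N_1(\xi,\eta;\eta)$. We also put
$$\gamma=\frac{k-k^*}{2i},\qquad \kappa(\xi)=k(\xi,\xi).$$

The construction of [3] starts from a real conservation law $\rho_t=J_x$ of (1) or (2). It sets $Q=qe^{-i\theta}$, with $\theta_x=\delta\rho$ and $\theta_t=\delta J$. The nonlinearity then gains the terms
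$$(\theta_t+\theta_x^2-i\theta_{xx})Q-2i\theta_xQ_x,\tag{5}$$
and for the DNLSE also $-\alpha\theta_x|Q|^2Q$.

The quadratic parts of $\rho$ and $J$ satisfy $\hat J=-(\xi+\eta)\hat\rho$. So the cubic part of (5) has the symbol
$$2\delta\big[(\xi_2-\eta_1)\hat\rho(\xi_1;\eta_1)+(\xi_1-\eta_1)\hat\rho(\xi_2;\eta_1)\big].$$
It changes $k$ by $2\delta(\xi-\eta)\hat\rho(\eta;\eta)$. Up to normalization, the $n$th density in [3] has quadratic part $\operatorname{Re}\big(\bar q(-i\partial_x)^nq\big)$. The two EK hierarchies therefore have
$$k=4\sigma+2\delta(\xi-\eta)\eta^n,\qquad k=-2\alpha\xi+2\delta(\xi-\eta)\eta^n .\tag{6}$$
No choice of density changes $\kappa$ or produces a term in $\xi^2$.

To close the equation one must solve $\theta_x=\delta\rho(Qe^{i\theta})$ for $\theta_x$, as is done in [3] for $n=0,1$. Iteration always gives a unique formal solution, so the EK equations have the form (3).

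For $n\geq3$ and $\delta\ne0$ they contain derivatives of unbounded order. To see this, write $Q=re^{i\varphi}$, $w=\varphi_x$ and $v=w+\theta_x$. Then $\rho$ is a polynomial in $r$, $v$ and their derivatives. It contains the monomial $-\binom n3r^2v^{n-3}v_{xx}$, so the highest derivative $v^{(s)}$ in it has $s\geq2$. Suppose that the series $v=w+O(r^2)$ involved a highest derivative $w^{(j)}$. Differentiating $v=w+\delta\rho$ with respect to $w^{(j+s)}$ would give
$$0=\delta\,\frac{\partial\rho}{\partial v^{(s)}}\,\frac{\partial v}{\partial w^{(j)}},$$
although no factor vanishes. Hence $v$ has unbounded order. So does the equation, because $(r^2)_t=-2(r^2v)_x$, with the extra term $\frac32\alpha(r^4)_x$ for the DNLSE.

## 3 General framework for the recursive construction

A *flow* is a series $X=X_0+X_1+\cdots$ with $X_m\in\mathcal V_m:=\mathcal A_{m+1,m}$. We call $m$ the *level*. Let $D_X$ be the derivation that commutes with $\partial_x$ and with conjugation and sends $Q$ to $X$. With $[X,Y]=D_XY-D_YX$, flows form a real Lie algebra graded by level.

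The linear flows are $L_\omega=-i\omega(-i\partial_x)Q$ for polynomials $\omega$, and they commute. We write $L_n$ when $\omega=\xi^n$. Equation (3) reads $Q_t=X$ with $X=L_2-i\sum N_m$.

At level $m$ put $\eta_0=\sum_{j=1}^{m+1}\xi_j-\sum_{j=1}^m\eta_j$. For $F\in\mathcal V_m$,
$$\widehat{[L_\omega,F]}=-iG_\omega\hat F,\qquad G_\omega=\sum_{j=1}^{m+1}\omega(\xi_j)-\sum_{j=1}^m\omega^*(\eta_j)-\omega(\eta_0).\tag{7}$$

For $m\geq1$ and real $\omega$ of degree at least two, $G_\omega\neq0$. A symmetry of a flow $L_\omega+\cdots$ is thus determined by its linear part, and any two of its symmetries commute.

Substitutions are invertible and preserve brackets and linear parts. The substitution $\tilde Q=Q+\Psi_m$ leaves the levels below $m$ unchanged and adds $[L_\omega,\Psi_m]$ at level $m$.

At level one,
$$G_2=-2(\xi_1-\eta_1)(\xi_2-\eta_1),\qquad G_3=\tfrac32(\xi_1+\xi_2)G_2 .\tag{8}$$
A symbol $\hat F$ of level one is divisible by $G_2$ exactly when $\hat F(\xi,\eta;\eta)=0$. In particular, $G_2$ divides $G_\omega$ for real $\omega$, and $k$ is invariant under equivalence.

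At levels $m\geq2$, $G_2$ is a quadratic form of rank $2m\geq4$, and so is irreducible. At the point
$$\xi=(3,3,0,\dots,0),\qquad \eta=(1,1,0,\dots,0),\qquad \eta_0=4\tag{9}$$
we have $G_n=2\cdot3^n-2-4^n$. This is zero for $n=2$ and negative for $n\geq3$.

All our recursions rest on the following case of the exactness of the Koszul complex.

**Lemma 1.** *Let $R=R_0[g_1,\dots,g_\ell]$ be a polynomial ring in $\ell\geq2$ variables over an integral domain, and let $g_n$, $n>\ell$, be further elements of $R$.*

(a) *If $g_nc_l=g_lc_n$ for all $n,l$, then $c_n=g_nc$ for some $c\in R$.*

(b) *Let $\Omega_{nl}=-\Omega_{ln}\in R$ satisfy*
$$g_n\Omega_{lp}+g_l\Omega_{pn}+g_p\Omega_{nl}=0 .\tag{10}$$
*The system $g_nc_l-g_lc_n=\Omega_{nl}$ is solvable in $R$ if and only if $\Omega_{12}$ vanishes at $g_1=g_2=0$. For $\ell\geq3$ this condition always holds.*

*Proof.* (a) The relation $g_1c_2=g_2c_1$ gives $c_1=g_1c$. Then $g_1c_n=g_nc_1$ gives $c_n=g_nc$.

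(b) Necessity is clear. If $\ell\geq3$, (10) shows that $g_3\Omega_{12}$ vanishes at $g_1=g_2=0$, and hence so does $\Omega_{12}$.

For sufficiency, note that every family $g_nc_l-g_lc_n$ satisfies (10). Subtracting one, we may assume $\Omega_{12}=0$. Then (10) gives $g_1\Omega_{2n}=g_2\Omega_{1n}$, so $\Omega_{1n}=g_1c_n$ with $c_1=c_2=0$. After a second subtraction, $\Omega_{1n}=0$ for all $n$. Now (10) gives $g_1\Omega_{nl}=0$. ∎

We apply the lemma to three rings of symbols. Here $p_n$ is the $n$th power sum and $\lambda$ is an indeterminate.

| Symbols of | Elements used | Free variables over $R_0$ |
|---|---|---|
| $\mathcal A_{m,m}$ | $g_n=p_n(\xi)-p_n(\eta)$ | $g_1,\dots,g_m$ |
| $\mathcal V_m[\lambda]$ | $g_n=p_n(\xi)-p_n(\eta)-\lambda^n$ | $g_1,\dots,g_{m+1}$ |
| $\mathcal V_m$ | $G_n$, $n\geq2$ | $G_2,\dots,G_{m+1}$ |

In the first two rows, $R_0$ consists of the symmetric polynomials in $\eta$, with $\lambda$ adjoined when it is present. The listed variables are free because $p_1,\dots,p_r$ freely generate the symmetric polynomials in $r$ variables, and $g_n-p_n(\xi)\in R_0$. The third ring is the quotient of the second by $g_1$, which sets $\lambda=\eta_0$.

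In each ring, setting all the free variables to zero amounts to replacing the list $\xi$ by the list $\eta$, supplemented by $\lambda$ or $\eta_0$ where necessary. We call this substitution the *trivial resonance*.

**Lemma 2.** *Let $X=L_\omega+\cdots$, with $\omega$ real of degree at least two, have a family of symmetries $Y=L_\nu+\cdots$. Suppose that at every level $m\geq2$ the polynomials $G_\omega$ and $G_\nu$, taken all together, have no common factor. Then any $Z=Z_0+Z_1$ with $[X,Z]_1=0$ extends to a symmetry of $X$.*

*Proof.* Suppose that $[X,Z]$ vanishes below level $m\geq2$. The Jacobi identity gives $[X,[Y,Z]]=[Y,[X,Z]]$. Since $[Y,Z]$ has no linear part and $G_\omega\neq0$, it too vanishes below level $m$. At level $m$ we get
$$G_\omega\,\widehat{[Y,Z]}_m=G_\nu\,\widehat{[X,Z]}_m$$
for every $\nu$. Hence $G_\omega$ divides $\widehat{[X,Z]}_m$. By (7), a suitable $Z_m$ removes this term. ∎

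## 4 Higher nonlinear hierarchy from an arbitrary cubic term

We now prove Theorem 1.

**One symmetry gives the hierarchy.** Let (3) be integrable. The linear part $L_\nu$ of the additional symmetry has $\nu$ either non-real, or real of degree $e\geq3$.

In the first case $G_\nu$ is nonzero at the trivial resonance, where it equals $\sum_{j\geq1}(\nu-\nu^*)(\eta_j)$. In the second case its top degree part is a multiple of $G_e$, which is nonzero at (9). Either way, the irreducible polynomial $G_2$ does not divide $G_\nu$ at levels $m\geq2$.

Lemma 2 now gives commuting symmetries $X^{(n)}=L_n-i\sum N^{(n)}_m$, with $X^{(2)}=X$ and
$$\hat N_1^{(n)}=\frac{G_n}{G_2}\,\hat N_1 .\tag{11}$$
This proves (d).

**The recursion.** Now start from an arbitrary cubic term. The flows given by (11) commute through level one.

Suppose that the terms below level $m$ have been chosen so that the flows $X^{(n)}$, $n\geq2$, commute below level $m$. Let $\Omega_{nl}$ be the symbol of $[X^{(n)},X^{(l)}]_m$ formed from these terms. The Jacobi identity at level $m$ is (10), with $G_n$ in place of $g_n$. The flows commute at level $m$ exactly when the new terms satisfy
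$$G_n\hat N_m^{(l)}-G_l\hat N_m^{(n)}=\Omega_{nl}.\tag{12}$$

The ring of symbols at level $m$ has $\ell=m$. By Lemma 1, **the system (12) is always solvable for $m\geq3$**. For $m=2$ it is solvable exactly when $\Omega_{23}$ vanishes at the trivial resonance.

**The quintic condition.** At level two, $\Omega_{23}$ is the symbol of $[-iN_1,-iN_1^{(3)}]$. Insert one cubic term into a $Q$ factor or the $\bar Q$ factor of the other, and use (8). This gives
$$\begin{aligned}-\tfrac23\Omega_{23}={}&\sum_{j,l}(\xi_j-\eta_l)\,\hat N_1(\xi_{j'},\xi_{j''};\eta_l)\,\hat N_1(\xi_j,\xi_{j'}+\xi_{j''}-\eta_l;\eta_{l'})\\&+\sum_j(\xi_j-\eta_0)\,\hat N_1^*(\eta_1,\eta_2;\xi_j)\,\hat N_1(\xi_{j'},\xi_{j''};\eta_1+\eta_2-\xi_j),\end{aligned}\tag{13}$$
where $\{j,j',j''\}=\{1,2,3\}$ and $\{l,l'\}=\{1,2\}$. The sums have six and three terms.

Evaluate (13) at $(\xi,\eta,\zeta;\eta,\zeta)$. In the first sum two terms vanish, and the terms $\pm(\eta-\zeta)k(\xi,\eta)k(\xi,\zeta)$ cancel. What remains is
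$$(\xi-\zeta)k(\xi,\eta)k(\eta,\zeta)+(\xi-\eta)k(\xi,\zeta)k(\zeta,\eta).$$
The second sum is the negative of this expression, with $k^*$ in place of the last factor $k$ in each term. So the only obstruction in the whole construction is
$$(\xi-\zeta)\,k(\xi,\eta)\,\gamma(\eta,\zeta)+(\xi-\eta)\,k(\xi,\zeta)\,\gamma(\zeta,\eta)=0 .\tag{14}$$

Every real $k$ satisfies (14). Suppose that (14) holds with $\gamma\neq0$, and fix a real $\zeta$ with $\gamma(\cdot,\zeta)\neq0$. Solving for $k(\xi,\eta)$ gives $k=(\xi-\eta)u(\xi)b(\eta)$, with rational functions $u$ and $b$, the latter real. Since $k$ is a nonzero polynomial, neither $u$ nor $b$ has a pole.

For $k$ of this form, (14) reduces to $\operatorname{Im}u(\eta)=\operatorname{Im}u(\zeta)$. So $\operatorname{Im}u$ is a nonzero constant, and rescaling $b$ gives (4). Conversely, (4) satisfies (14).

Finally, any polynomial $k$ comes from the cubic symbol $\hat N_1=k(\eta_0,\eta_1)$. This proves (a) and (b).

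**Uniqueness.** Take two integrable equations with the same $k$, and suppose that their hierarchies agree below level $m$. The differences $c_n$ of their symbols at level $m$ satisfy $G_nc_l=G_lc_n$. Hence $c_n=G_nc$. For $m\geq2$ this is Lemma 1(a). For $m=1$ it holds because $G_2$ divides $c_2$ when the two polynomials $k$ agree.

A substitution $\tilde Q=Q+\Psi_m$ removes all these differences at once. Only finitely many of the successive substitutions affect any given level, so their composition is well defined. This proves (c) and completes the proof of Theorem 1. ∎

In particular, an integrable equation is equivalent to the linear one exactly when $k=0$.

### 4.1 Lowest members and explicit quintic terms

Suppose that $N_1$ has at most $d$ derivatives in each monomial. Since $G_n$ is homogeneous of degree $n$, we can solve (12) separately in each degree. By induction we may take
$$\deg\hat N_m^{(n)}\leq n+m(d-2).$$
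For $d\leq1$ the series therefore terminate, and for $d=2$ the equation is of second order.

As a check, take
$$N_1=\mu|Q|^2Q+i\beta_1|Q|^2Q_x+i\beta_2Q^2\bar Q_x,\qquad N_2=g|Q|^4Q,$$
with no further terms. Then $k=2\mu-\beta_1\xi+(2\beta_2-\beta_1)\eta$ and $\hat N_2=12g$.

Evaluate the part of (12) of degree three with $\xi_1,\xi_2,\xi_3$ the cube roots of unity and $\eta_1=\eta_2=0$. There $G_2=0$ and $G_3=3$, and (13) gives $\Omega_{23}=-9\bar\beta_2(\beta_1-2\beta_2)$. So the equation is integrable exactly when
$$g=\tfrac14\bar\beta_2(\beta_1-2\beta_2)$$
and either all of $\mu,\beta_1,\beta_2$ are real, or $\mu=0$ and $\beta_1=\beta_2$. This recovers the known equations of [2, 4, 5]. The choice $\mu=0$, $\beta_1=\beta_2=2i$ is the Eckhaus equation, which is of type II.

For a family beyond the gauge construction, let $P$ be any real polynomial and take
$$iQ_t+Q_{xx}=Q^2P(i\partial_x)\bar Q+N_2+N_3+\cdots .$$
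Here $k=2P(\eta)$. If $\deg P\geq2$, then $\deg\kappa\geq2$, so the completed equation is not equivalent to any gauge transform of (1) or (2) from Section 2. Put
$$T(z)=(z-\eta_0)P(z)P(\eta_1+\eta_2-z),\qquad \Pi(z)=(z-\eta_0)(z-\eta_1)(z-\eta_2).$$
Formula (13) becomes
$$-\Omega_{23}=6\Big[\sum_{j=1}^3T(\xi_j)-\sum_{j=0}^2T(\eta_j)\Big].$$
On $G_2=0$ we have $\prod_j(z-\xi_j)=\Pi(z)-G_3/3$. The bracket is therefore the coefficient of $z^{-1}$, in the expansion at infinity, of $-T'\log\big(1-G_3/(3\Pi)\big)$. By (12), an admissible quintic term is the finite sum
$$\hat N_2=2\sum_{r\geq1}\frac1r\Big(\frac{G_3}{3}\Big)^{r-1}[z^{-1}]\,\frac{T'(z)}{\Pi(z)^r}.$$

### 4.2 Hierarchies with higher order LD

For every real polynomial $\omega=\sum\omega_n\xi^n$, the flow $\sum\omega_nX^{(n)}$ is an integrable equation with dispersion $\omega$. Here $X^{(0)}=L_0$ and $X^{(1)}=L_1$. With one exception, there are no others.

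**Theorem 2.** *Let $X=L_\omega+\cdots$, with $\omega$ real of degree at least three, have symmetries $L_\nu+\cdots$ with real $\nu$ of unbounded degree. Suppose there is no constant $c$ for which $\nu(\xi)+\nu(c-\xi)$ is constant for $\nu=\omega$ and for all these $\nu$. (This is automatic if $\deg\omega$ is even.) Then $X$ belongs to one of the hierarchies of Theorem 1, and for the given $\omega$ its equivalence class is determined by $k$.*

*Proof.* At level $m$, let $g$ be the greatest common divisor of $G_\omega$ and all the $G_\nu$. Let $f$ be an irreducible factor of the top degree part of $g$. Then $f$ divides $G_e$ for infinitely many $e$.

Denote the variables $\xi_1,\dots,\xi_{m+1},\eta_0,\dots,\eta_m$ by $z_j$. At each point of $f=0$ the largest of the $|z_j|$ is attained at least twice, since otherwise one term would dominate $G_e$. Hence $|z_j|=|z_l|$ for some fixed pair on an open piece of this irreducible hypersurface. By the open mapping theorem, $z_j=uz_l$ there, with a constant $u$ of modulus one. So $f=0$ is this hyperplane.

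For $m\geq2$ the hyperplane contains a point where $z_j=z_l=0$, one variable equals $3$, three equal $\pm1$, and the rest vanish. There the maximum is attained only once. This contradiction shows that $g=1$.

For $m=1$, the relation $\xi_1+\xi_2=\eta_0+\eta_1$ on the hyperplane reads $z'\pm z''=c'z_l$, where $z',z''$ are the two remaining variables. If $c'\neq0$, we can take $z'=1$, $|z''|$ slightly smaller, and $z_l$ small, which is again a contradiction. Thus $c'=0$, and $f$ is one of $\xi_1-\eta_1$, $\xi_2-\eta_1$, $\xi_1+\xi_2$.

None of these is a multiple factor of $G_e$ for $e\ge2$. Indeed, $\partial G_e/\partial\eta_1$ does not vanish identically on the first two planes, nor $\partial G_e/\partial\xi_1$ on the third. So $g$ is proportional to $G_2$ or to $G_2(\xi_1+\xi_2-c)$. In the latter case every $\nu(\xi)+\nu(c-\xi)$ is constant, which we excluded.

For each given symmetry $Y$, commutation at level one gives $G_\nu\hat X_1=G_\omega\hat Y_1$. Hence $G_\omega$ divides $G_2\hat X_1$. Put $\hat Z_1=G_2\hat X_1/G_\omega$. By Lemma 2, $L_2+Z_1$ extends to a symmetry $Z$ of $X$. Thus $Q_t=Z$ is an integrable equation of the form (3). The flows $X$ and $Z$ determine each other, so Theorem 1 applies. ∎

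The exception cannot be dropped. The Sasa–Satsuma equation [19] has a hierarchy of odd flows, but its cubic symbol is not divisible by $\xi_1+\xi_2$, as (11) would require.

## 5 Lax pairs and conservation laws

One formula serves for both topics. Let $S\in\mathcal A_{1,1}$ and $h(\xi)=\hat S(\xi;\xi)$. Adding the contributions of the factors $Q$ and $\bar Q$, we find
$$\widehat{D_{-iN_1}S}\,(\xi,\eta;\xi,\eta)=2\big[h(\xi)\gamma(\xi,\eta)+h(\eta)\gamma(\eta,\xi)\big].\tag{15}$$
For a hierarchy we write $D_n=D_{X^{(n)}}$, so that $D_1=-\partial_x$ and $D_2=\partial_t$.

### 5.1 Lax pair for the hierarchy

**Theorem 3.** *Every hierarchy of Theorem 1 has a zero curvature representation*
$$D_nU_l-D_lU_n-[U_n,U_l]=0,\qquad U_n=\begin{pmatrix}-\frac i2A_n&B_n\\[2pt] \frac14\kappa(\lambda)\bar B_n&\frac i2A_n\end{pmatrix},\qquad n,l\geq1 .\tag{16}$$
*Here $A_n=\lambda^n+\sum_{m\geq1}A_{n,m}$ and $B_n=\sum_{m\geq0}B_{n,m}$, with $A_{n,m}\in\mathcal A_{m,m}[\lambda]$, $B_{n,m}\in\mathcal V_m[\lambda]$ and $B_{1,0}=Q$.*

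*Proof.* We treat $\lambda$ as real. In type I we keep $A_n$ real, and in type II we have $\kappa=0$. In both cases (16) reduces to
$$E_{nl}:=(D_n+iA_n)B_l-(D_l+iA_l)B_n=0,$$
$$C_{nl}:=D_nA_l-D_lA_n+\tfrac i2\kappa\,(B_l\bar B_n-B_n\bar B_l)=0 .$$

We solve these equations by induction on the degree in the field. Since the $D_n$ commute, the Bianchi identity shows that the lowest nonvanishing part of the curvature satisfies (10). The relevant $g_n$ are those of the second row of the table for $E$, and of the first row for $C$. The new terms change the symbols by $-i(g_n\hat B_{l,m}-g_l\hat B_{n,m})$ and $-i(g_n\hat A_{l,m}-g_l\hat A_{n,m})$, respectively.

In degree five and above we have $\ell\geq3$, so Lemma 1 gives a solution. In type I the residual $C_{nl}$ is real, and we may replace $A_{n,m}$ by its real part. It remains to treat degrees one to four.

*Degree one.* Take $\hat B_{n,0}(\xi)=(\xi^n-\lambda^n)/(\xi-\lambda)$.

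*Degree two.* Define the polynomial
$$\chi(\eta)=\frac{\kappa(\lambda)-k(\lambda,\eta)}{2(\lambda-\eta)}$$
and take
$$\hat A_{n,1}(\xi;\eta)=\frac{\xi^n-\eta^n}{\xi-\eta}\,\chi\Big(\frac{\xi+\eta}2\Big)+\frac{\kappa(\lambda)}2\,\frac{\hat B_{n,0}(\xi)-\hat B_{n,0}(\eta)}{\xi-\eta}.$$
Then $C_{1n}=0$ in this degree, and (10) gives $C_{nl}=0$. In type I these terms are real.

*Degree three.* The residual in $E_{12}$ is $i(N_1+A_{1,1}B_{2,0}-A_{2,1}Q)$. Its symbol at $(\xi,\eta;\eta)$ is $i\varepsilon(\xi,\eta)$, where
$$\varepsilon=k(\xi,\eta)-\kappa(\lambda)+(\xi+\lambda-2\eta)\chi(\eta)+(\lambda-\xi)\chi\Big(\frac{\xi+\eta}2\Big).$$
By the choice of $\chi$, this vanishes at the trivial resonance $\xi=\lambda$. Lemma 1 therefore gives the terms $B_{n,1}$. Evaluating the solved equation at $(\xi,\eta;\eta)$ shows that
$$\tau(\xi,\eta):=\big[\hat B_{2,1}-(\xi+\lambda)\hat B_{1,1}\big](\xi,\eta;\eta)=\frac{\varepsilon(\xi,\eta)}{\xi-\lambda}.$$
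So $\tau$ is real in type I.

*Degree four.* By (15), the symbol of the residual in $C_{12}$ at the trivial resonance is
$$-2\big[\chi(\xi)\gamma(\xi,\eta)+\chi(\eta)\gamma(\eta,\xi)\big]-\kappa(\lambda)\operatorname{Im}\big[\tau(\xi,\eta)+\tau(\eta,\xi)\big].$$
In type I both terms vanish. In type II we have $\kappa=0$, $\gamma=(\xi-\eta)b(\eta)$ and $\chi(\eta)=-\frac12(a(\lambda)+i)b(\eta)$, so both vanish again. Lemma 1 completes the induction. ∎

Since $B_1=Q+\cdots$, the compatibility condition of $\Phi_x=-U_1\Phi$ and $\Phi_t=U_2\Phi$ is equivalent to (3).

When $\kappa\neq0$, this pair generates infinitely many conservation laws in the usual way. The Riccati equation for $\Gamma=\Phi_1/\Phi_2$ is
$$D_1\Gamma=B_1-iA_1\Gamma-\tfrac14\kappa\bar B_1\Gamma^2.$$
It has a unique solution level by level in Laurent series in $\lambda^{-1}$, starting with $\hat\Gamma_0=i/(\xi-\lambda)$. By (16), the residual of the corresponding time equation satisfies a homogeneous linear equation in $x$, and so vanishes level by level.

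Hence $\frac i2(A_1-\lambda)+\frac14\kappa\bar B_1\Gamma$ is a conserved density. Its quadratic symbol on the diagonal is
$$\frac i4\,\frac{k(\lambda,\xi)}{\xi-\lambda}.$$
The coefficients of the negative powers of $\lambda$ are multiples of $\kappa(\xi)\xi^j$, $j\geq0$. These densities are therefore independent modulo total derivatives.

### 5.2 Conserved quantities

By a *conserved quantity* we mean a real series $H=\sum_{m\geq1}H_m$, with $H_m\in\mathcal A_{m,m}$, such that $D_XH=0$. Both $H$ and $D_XH$ are taken modulo total $x$-derivatives, so their symbols are taken modulo $g_1$. In degree four and above, $g_2$ is a free variable of the quotient ring. Hence $H$ is determined by the real polynomial $h(\xi)=\hat H_1(\xi;\xi)$.

**Theorem 4.** *An integrable equation of type I has one conserved quantity for every real polynomial $h$. One of type II has only those with $h$ proportional to $b$. Conversely, any equation (3) with infinitely many linearly independent conserved quantities is integrable and of type I.*

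*Proof.* By (15), the equation for $H_2$ is solvable exactly when
$$h(\xi)\gamma(\xi,\eta)+h(\eta)\gamma(\eta,\xi)=0 .\tag{17}$$
In type I this holds for all $h$, and in type II exactly for the multiples of $b$.

Suppose that the equation is integrable and that $D_2H$ vanishes through degree $2m$, where $m\geq2$. The quadratic part of $D_3H$ is a total derivative, and $D_2D_3H=D_3D_2H$. So $D_3H$ also vanishes through degree $2m$. In degree $2m+2$ we get
$$g_2\widehat{D_3H}=g_3\widehat{D_2H}.$$
There $g_2$ and $g_3$ are both free variables, so $g_2$ divides $\widehat{D_2H}$. A real term $H_{m+1}$ then removes the residual. This proves the first two statements.

For the converse, note that if $\gamma\neq0$, then (17) fixes $h$ up to a factor. So $k$ is real. Let $X^0$ be an integrable flow with the same cubic term as $X$. Suppose that $X-X^0$ starts with $\Delta\in\mathcal V_m$, $m\geq2$.

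Substitutions change $\hat\Delta$ by arbitrary multiples of $G_2$, and they preserve the polynomials $h$. We may thus assume that either $\Delta=0$, or the top degree part $\Delta^{\rm top}$ of $\hat\Delta$ is not divisible by $G_2$. We rule out the second case.

Let $H$ and $H^0$ be conserved quantities of $X$ and $X^0$ with the same $h$. Then $D_X(H-H^0)=-D_{X-X^0}H^0$. It follows that $H-H^0$ has no terms of degree below $2m+2$, and that the symbol of $D_\Delta H_1$ vanishes on the cone $g_1=g_2=0$. With $\eta=(\eta_0,\dots,\eta_m)$, this says that
$$\sum_{j=0}^mh(\eta_j)\,\hat\Delta(\xi;\eta\setminus\eta_j)+\sum_{j=1}^{m+1}h(\xi_j)\,\hat\Delta^*(\eta;\xi\setminus\xi_j)=0\qquad\text{on }G_2=0 .$$

Taking top degree parts gives the same identity with $\Delta^{\rm top}$ in place of $\hat\Delta$ and $h(z)=z^e$, for infinitely many $e$. Near the point (9), $|\eta_0|$ is strictly larger than the modulus of every other variable. Letting $e\to\infty$ shows that $\Delta^{\rm top}$ vanishes on an open piece of the irreducible cone $G_2=0$. So $G_2$ divides $\Delta^{\rm top}$, a contradiction.

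Hence $\Delta$ can be removed at every level, and $X$ is equivalent to $X^0$. ∎

If $k$ is real and symmetric, the hierarchy can also be chosen Hamiltonian. A term $N_m$ equals $\delta H/\delta\bar Q$ with $H$ real exactly when its symbol is symmetric in all of $\eta_0,\dots,\eta_m$ and is invariant under the operation $\iota$ that exchanges the lists $\xi$ and $\eta$ and conjugates the coefficients.

Start from $\hat N_1=\frac12[k(\eta_0,\eta_1)+k(\xi_1,\xi_2)]$. Brackets of Hamiltonian flows are Hamiltonian. So at each step $\Omega_{nl}$ is symmetric in $\eta_0,\dots,\eta_m$ and odd under $\iota$, just as $G_n$ is. Averaging a solution of (12) over these operations gives a Hamiltonian solution. The Hamiltonians are in involution because their flows commute.

## 6 Concluding remarks

Within the class (3), Kundu's question has a complete answer. The cubic term must pass the single test (14). Apart from that it is arbitrary, and it fixes all higher terms up to a local change of variable. The EK hierarchies are the special cases (6). For real $k$, one higher symmetry, a full hierarchy and infinitely many conservation laws are equivalent properties, and each implies a Lax pair.

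The results concern formal series in the amplitude, and we do not claim convergence. Truncation at any level gives a polynomial equation whose symmetries, Lax pair and conservation laws hold up to terms of higher degree. We have not determined which classes contain an equation of finite order, beyond the cases $d\leq2$ of Section 4.1. Nor do we exclude non-invertible or nonlocal relations between different classes. The purely odd hierarchies left out of Theorem 2 remain unclassified here.
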